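\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{poincare}{Poincar\'e's theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\HH}{\mathbf{H}}
\newcommand{\cH}{\overline{\mathbf{H}}{}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\dist}{dist}

\title[Infinitely many cusps by moving one face]{A surface group with infinitely many cusps, obtained by moving one face of a right-angled polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Potyagailo showed that a fibered hyperbolic $3$--manifold group commensurable with a right-angled reflection group has a finite-index subgroup which degenerates in $SO(4,1)$ in such a way that the fiber group violates the finiteness theorems of Ahlfors and Sullivan. We give a short proof. One face of a compact right-angled polyhedron is moved until it touches a second face. Poincar\'e's theorem for reflection groups applies along the whole path, endpoint included, and the domain of discontinuity is described by a formula.
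\end{abstract}

\maketitle

\section{Introduction and statement of results}

A discrete group $G$ of isometries of $\HH^n$ divides the sphere at infinity into its limit set and its domain of discontinuity $\Omega(G)$. It is \emph{Kleinian} if $\Omega(G)\neq\emptyset$. A \emph{maximal parabolic subgroup} of $G$ is the stabilizer of the fixed point of a parabolic element. We write $\Conf(\Sp^3)\cong SO_+(4,1)$ for the orientation-preserving M\"obius group of $\Sp^3=\partial\HH^4$.

Let $\Gamma\subset PSL_2\mathbf{C}$ be the group of a closed hyperbolic $3$--manifold. The inclusion $\HH^3\subset\HH^4$ makes it a subgroup of $\Conf(\Sp^3)$. Following \cite{P98}, we call $\rho\colon\Gamma\to\Conf(\Sp^3)$ \emph{admissible} when
\begin{enumerate}
\item[(i)] $\rho$ is injective and has Kleinian image;
\item[(ii)] $\rho(\gamma)$ is loxodromic for every $\gamma\ne1$;
\item[(iii)] there is a $\rho$--equivariant homeomorphism $\Omega(\Gamma)\to\Omega(\rho(\Gamma))$.
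\end{enumerate}
The conjugacy classes of admissible representations form the deformation space $\Def(\Gamma)$. Its boundary is taken among the classes of all representations, in the topology of convergence on generators.

A finitely generated non-elementary Kleinian group acting on $\Sp^2$ has a quotient of finite type (Ahlfors \cite{A}) and finitely many cusps (Sullivan \cite{Su}). Kapovich and Potyagailo found that both statements fail on $\Sp^3$ \cite{KP1,KP2,K}. Further examples are in \cite{P94,BM} and, in higher dimensions, in \cite{IMM}; see also the survey \cite{Ksurvey}. In \cite{P98} Potyagailo showed that both failures occur for a closed surface group, at the end of a path of admissible representations. Our purpose is to give a simpler proof of this result.

\begin{theorem}[Potyagailo]\label{main}
Let $M=\HH^3/\Gamma$ fiber over the circle with closed fiber $\sigma$, and put $F=\pi_1\sigma\subset\Gamma$. Assume that $\Gamma$ is commensurable with the reflection group $R$ of a right-angled polyhedron $D\subset\HH^3$. Then there are a subgroup $L\subset\Gamma$ of finite index and a continuous path of faithful representations $\beta_t\colon L\to\Conf(\Sp^3)$, $0\le t\le1$, starting at the inclusion, with $\beta_t\in\Def(L)$ for $t<1$ and $\beta_1\in\partial\Def(L)$. The group $F_L=L\cap F$ is the fundamental group of a finite cover of $\sigma$, and its image $\mathcal F=\beta_1(F_L)$ has the following properties.
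\begin{enumerate}
\item The maximal parabolic subgroups of $\mathcal F$ fall into infinitely many conjugacy classes.
\item $\Omega(\mathcal F)$ has an $\mathcal F$--invariant component $\Omega^+$ for which $\pi_1(\Omega^+/\mathcal F)$ is not finitely generated. In fact $H_1(\Omega^+/\mathcal F)$ has infinite rank.
\end{enumerate}
\end{theorem}

\begin{remark}
The statement printed in \cite{P98} has $\Def(\Gamma)$ in place of $\Def(L)$. The path constructed there lies in $\Def(L)$ (see Section~4 of that paper), and we have stated the theorem accordingly.
\end{remark}

The argument of \cite{P98}, which is the only one we know of, uses subgroup separability to position isometric spheres. It then applies Maskit's combination theorem in two stages, Poincar\'e's theorem to the limit group, J\o rgensen's theorem on algebraic limits, and Scott's core theorem. Of these we need only Poincar\'e's theorem, and only for right-angled reflection groups.

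Several ideas are borrowed. The plan of making one element of the fiber group parabolic and spreading it by the monodromy comes from \cite{K,KP2,P98}, and the use of commutators to stay in the fiber group from \cite{P98}. The deformation is a case of Thurston's bending \cite{T}. Cutting out a compact polyhedron by walls of a right-angled tiling goes back to Scott \cite{Sc}; see also \cite{ALR}. The closest construction to ours is due to Douba \cite{D}. He replaces two adjacent walls of a suitably large right-angled $4$--polyhedron by equidistant hypersurfaces and applies Poincar\'e's theorem, obtaining convex cocompact groups of Gromov--Thurston type in dimension~$5$. We apply the same device to a single wall, and continue until it meets a wall prescribed in advance.

\section{Outline of the proof}

\noindent\textbf{Step 1.} In the tiling of $\HH^3$ by copies of $D$ we find disjoint walls $w_0,w_1$ such that the product $a$ of their reflections lies in $F$. We then find a compact polyhedron $P$, bounded by walls, in which $w_0$ and $w_1$ carry faces and $w_1$ is the closest to $w_0$ among the face planes disjoint from $w_0$. It contains the common perpendicular $\ell$ of $w_0$ and $w_1$.

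\smallskip
\noindent\textbf{Step 2.} The reflection group $W$ of $P$ acts on $\Sp^3$, with one copy of $P$ on each side of the equator as fundamental domain. We rotate the mirror through $w_0$ inside $\HH^4$ and leave the other mirrors fixed. In the upper copy of $P$ the face on $w_0$ moves inwards through equidistant surfaces, and in the lower copy it moves outwards. All dihedral angles stay right. We stop when the moving face touches $w_1$. At that moment $a$ is parabolic, and topologically the upper copy of $P$ has lost the arc $\ell$. The upper quotient of the fiber group is therefore $\HH^3/F_L$ with infinitely many closed geodesics removed.

\section{Preliminaries}

We use the hyperboloid model $\HH^n\subset\RR^{n,1}$. Points of $\cH^n=\HH^n\cup\Sp^{n-1}$ are future-pointing timelike or null rays. Recall that a discrete group $G$ acts properly discontinuously on $\HH^n\cup\Omega(G)$. If $G$ is non-elementary, its finite-index subgroups and its infinite normal subgroups have the same domain of discontinuity as $G$.

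\subsection*{Right-angled reflection groups}
Let $v_0,\dots,v_m\in\RR^{n,1}$ be unit spacelike vectors such that, for $i\ne j$, either $\ip{v_i}{v_j}=0$ or $\ip{v_i}{v_j}\le-1$. Suppose that
\[
X=\{x\in\cH^n:\ \ip{x}{v_i}\le0\ \text{ for all } i\}
\]
has non-empty interior. Let $G$ be generated by the reflections $r_i$ in the mirrors $v_i^\perp$. For $x\in X$ let $G_x$ be generated by those $r_i$ whose mirror contains $x$. We use the following classical result; see \cite[Theorems 1 and 2]{V} and \cite[Section 7.1]{Ra}.

\begin{poincare}
\textup{(a)} The group $G$ is discrete. Its defining relations are $r_i^2=1$, and $(r_ir_j)^2=1$ whenever $\ip{v_i}{v_j}=0$. The $G$--translates of the mirrors cut $\HH^n$ into the translates of $X\cap\HH^n$.

\textup{(b)} If $x\in X$, $g\in G$ and $gx\in X$, then $g\in G_x$. In particular $gx=x$, and $G_x$ is the stabilizer of $x$.
\end{poincare}

The usual proof of (b) covers ideal points too. If $g\ne1$, some mirror $v_i^\perp$ separates $X$ from $gX$, and $r_ig$ is a shorter word than $g$. The point $gx\in X\cap gX$ lies on that mirror, so $r_igx=gx\in X$, and one concludes by induction on the length.

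\begin{lemma}\label{omega}
Let $X^f=\{x\in X: G_x\text{ is finite}\}$. For $x\in X^f$ the set $G_xX^f$ is a neighbourhood of $x$ in $\cH^n$. Moreover $GX^f=\HH^n\cup\Omega(G)$.
\end{lemma}

\begin{proof}
Let $x\in X^f$. The mirrors $v_i^\perp$ through $x$ are pairwise orthogonal, since $G_x$ is finite. Take a $G_x$--invariant neighbourhood $V$ of $x$ on which the remaining inequalities hold strictly. By changing signs, $G_x$ moves each point of $V$ to a point of $X$ whose stabilizer lies in $G_x$. Hence $V\subset G_xX^f$. By (b), the orbit of an interior point $o\in\HH^n$ of $X$ meets $V$ in a finite set, so $x$ is not a limit point.

Conversely, let $x\in\HH^n\cup\Omega(G)$. By proper discontinuity $x$ has finite stabilizer, and the compact segment $[o,x]$ meets only finitely many translates of the mirrors. So the segment ends in some $gX$, and $x\in gX^f$.
\end{proof}

\subsection*{The polyhedron}
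We now assume the hypotheses of Theorem~\ref{main}. The group $\Gamma\cap R$ has finite index in both $\Gamma$ and $R$, so $D$ is compact and $R$ has no parabolics. Call the mirrors of the reflections of $R$ \emph{walls}. They form a locally finite family, and two distinct walls are either orthogonal or at positive distance. Because the tiles are compact, every geodesic ray crosses infinitely many walls transversally.

Let $\Gamma_0\subset\Gamma\cap R$ be a normal subgroup of finite index in $R$, and put $N=[\Gamma_0,\Gamma_0]$. Then $N$ is non-trivial and normal in $R$, and $N\subset F$ because $\Gamma/F\cong\ZZ$.

\begin{lemma}\label{walls}
There are disjoint walls $w_0,w_1$ whose reflections $s_0,s_1$ satisfy $s_0s_1\in N$.
\end{lemma}

\begin{proof}
Take $g\in N\setminus\{1\}$ and a wall $w_0$ crossed transversally by the axis of $g$. Neither fixed point of $g$ lies on the circle $\partial w_0$. So, after replacing $g$ by a high power, the wall $w_1=gw_0$ is disjoint from $w_0$. Then $s_0s_1=(s_0gs_0^{-1})g^{-1}\in N$.
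\end{proof}

Let $\ell$ be the common perpendicular segment of $w_0$ and $w_1$. Let $d>0$ be its length and $q_0$ its endpoint on $w_0$.

\begin{lemma}\label{poly}
There is a compact convex polyhedron $P\supset\ell$ whose faces lie on walls $w_0,w_1,\dots,w_m$ and which has the following property. For $i\ge2$ the wall $w_i$ misses $\ell$, and either $w_i\perp w_0$ or $\dist(w_0,w_i)>d$.
\end{lemma}

\begin{proof}
Let $\mathcal W$ consist of $w_0$, $w_1$ and all walls that miss $\ell$ and are either orthogonal to $w_0$ or at distance greater than $d$ from it. Each member of $\mathcal W$ bounds a closed half-space containing $\ell$. Let $P$ be the intersection of these half-spaces. Near $\ell$ it is bounded by $w_0$ and $w_1$ alone, so it has non-empty interior and has faces on both. It remains to show that $P$ is bounded.

If it is not, it contains a ray from $q_0$ to an ideal point $\xi$. This ray crosses infinitely many walls transversally, and all but finitely many of them miss $\ell$. If the ray lies in $w_0$, these walls meet $w_0$ and so are orthogonal to it. Otherwise $\xi\notin\partial w_0$. By local finiteness the crossed walls shrink to $\xi$ in the ball model, so all but finitely many of them are farther than $d$ from $w_0$. In both cases the ray crosses a wall of $\mathcal W$ and leaves $P$, a contradiction.
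\end{proof}

Let $e_i\in\RR^{3,1}$ be the outward unit normal of $P$ along $w_i$, and let $s_i$ be the reflection in $w_i$. For $i\neq j$ the product $\ip{e_i}{e_j}$ is either $0$ or $-\cosh\dist(w_i,w_j)<-1$. So Poincar\'e's theorem applies to $W=\langle s_0,\dots,s_m\rangle\subset R$. As $P$ is compact, $W$ has finite index in $R$.

We give $\HH^3$ the coordinates $(q,z)=q\cosh z-e_0\sinh z$, where $q\in w_0$ and $z\in\RR$. Thus $z$ is the signed distance from $w_0$, and $\ell=\{q_0\}\times[0,d]$. If $w_i\perp w_0$, the inequality $\ip{(q,z)}{e_i}\le0$ involves only $q$. These inequalities define a closed set $Q\subset w_0$. If $w_i$ is disjoint from $w_0$, the inequality reads
\[
\tanh z\le\ip{q}{e_i}/\ip{e_0}{e_i},
\]
and the right side is positive and continuous in $q$. The minimum of these right sides is less than $1$ on $Q$, because $P$ is compact. Write this minimum as $\tanh h(q)$. Then $h$ is continuous on $Q$, and
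\begin{equation}\label{graph}
\{y\in\HH^3:\ip{y}{e_i}\le0\text{ for all }i\ge1\}=\{(q,z):q\in Q,\ z\le h(q)\}.
\end{equation}
The polyhedron $P$ is the part of this set where $z\ge0$. The point $(q,h(q))$ lies on some $w_i$ disjoint from $w_0$, so Lemma~\ref{poly} gives
\begin{equation}\label{height}
h(q)\ge d,\quad\text{with equality exactly when } q=q_0 .
\end{equation}

\subsection*{The deformation}
Write $\RR^{4,1}=\RR^{3,1}\oplus\RR u$, with $u$ a unit vector orthogonal to $\RR^{3,1}$. For $0\le\delta\le d$ define unit vectors
\[
v_0=\frac{e_0+u\sinh\delta}{\cosh\delta},\qquad v_i=e_i\quad(i\ge1).
\]
The only products that change with $\delta$ are
\[
\ip{v_0}{v_i}=-\frac{\cosh\dist(w_0,w_i)}{\cosh\delta}\qquad(w_i\cap w_0=\emptyset),
\]
and these are at most $-1$ by Lemma~\ref{poly}. The corresponding set $X_\delta\subset\cH^4$ has non-empty interior, since interior points of $P$ satisfy all its inequalities strictly. By Poincar\'e's theorem the reflections $r_i$ generate a discrete group with the same defining relations as $W$. Hence $s_i\mapsto r_i$ defines a \emph{faithful discrete representation $\rho_\delta$ of $W$ for every $\delta\in[0,d]$}. It depends continuously on $\delta$, and $\rho_0$ is the inclusion.

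For $\delta=d$ we have $\ip{v_0}{v_1}=-1$. The mirrors of $r_0$ and $r_1$ are then tangent at infinity, so $\rho_d(s_0s_1)$ is parabolic.

\begin{lemma}\label{domain}
Put $Z_\delta=\emptyset$ for $\delta<d$, and $Z_d=W\ell$. There is a $\rho_\delta$--equivariant homeomorphism
\[
f_\delta\colon(\HH^3\setminus Z_\delta)\sqcup\HH^3\longrightarrow\Omega(\rho_\delta(W)).
\]
For $\delta<d$ the group $\rho_\delta(W)$ has no parabolics. For $\delta=d$ the fixed point $p$ of $\rho_d(s_0s_1)$ has stabilizer $\rho_d(\langle s_0,s_1\rangle)$.
\end{lemma}

\begin{proof}
Put $G=\rho_\delta(W)$. The sphere $\Sp^3$ consists of the equator $\partial\HH^3$ and the two open balls $B^\pm=\{y\pm u:y\in\HH^3\}$. We give each ball the coordinates $(q,z)$ of $y$. The set $X_\delta$ misses the equator, because $P$ has no ideal points. For $y=(q,z)$ we have
\[
\ip{y\pm u}{v_0}=\frac{-\sinh z\pm\sinh\delta}{\cosh\delta},\qquad
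\ip{y\pm u}{v_i}=\ip{y}{e_i}\quad(i\ge1).
\]
So in $B^\pm$ the mirror of $r_0$ is $\{z=\pm\delta\}$, the other mirrors are the $w_i$, and by \eqref{graph}
\[
X_\delta\cap B^\pm=\{(q,z):q\in Q,\ \pm\delta\le z\le h(q)\}.
\]
Map $P$ onto this set by rescaling each vertical segment:
\[
f^\pm(q,z)=\Bigl(q,\ z\pm\delta\bigl(1-\tfrac{z}{h(q)}\bigr)\Bigr).
\]
By \eqref{height}, $f^\pm$ is a homeomorphism, with one exception. For $\delta=d$ the map $f^+$ collapses $\ell$ to the point $p=(q_0,d)\in B^+$, and it is a homeomorphism from $P\setminus\ell$ onto $(X_d\cap B^+)\setminus\{p\}$.

The point $p$ lies on the mirrors of $r_0$ and $r_1$ and, by Lemma~\ref{poly}, on the mirror of no other $r_i$. It is thus the fixed point of $\rho_d(s_0s_1)$, and (b) gives its stabilizer, which is infinite. At every other point, $f^\pm(y)$ lies on the mirror of $r_i$ if and only if $y\in w_i$. There $G_{f^\pm(y)}=\rho_\delta(W_y)$, which is finite. So $f^+\sqcup f^-$ is a homeomorphism from $(P\setminus Z_\delta)\sqcup P$ onto $X_\delta^f\cap\Sp^3$ that matches stabilizers.

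Extend it by $f_\delta(gy)=\rho_\delta(g)f^\pm(y)$ for $g\in W$. By (b), applied to both $W$ and $G$, the extension is well defined and injective. By Lemma~\ref{omega} its image is $\Omega(G)$. The same lemma shows that each point, in the source or the target, has a neighbourhood covered by finitely many translates of the fundamental domain, and these translates are relatively closed. Hence $f_\delta$ and its inverse are continuous.

Finally let $\delta<d$, so that the compact set $X_\delta$ lies in $\HH^4\cup\Omega(G)$. A parabolic element moves some points of $\HH^4$ arbitrarily little. If $G$ contained one, there would be conjugates $\gamma_k$ of it and points $x_k\in X_\delta\cap\HH^4$ with $\dist(x_k,\gamma_kx_k)\to0$. Along a subsequence, $x_k$ and $\gamma_kx_k$ converge to one point $x\in X_\delta$. By proper discontinuity $\gamma_k$ would eventually lie in the finite group $G_x$, which is impossible.
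\end{proof}

\section{Proof of Theorem \ref{main}}

Put $L=\Gamma\cap W$ and $\beta_t=\rho_{td}|_L$. The group $L$ has finite index in $\Gamma$ and in $W$, so $F_L$ has finite index in $F$ and $L/F_L\cong\ZZ$. Elements of $L$ are words of even length in the $s_i$, so $\beta_t(L)\subset\Conf(\Sp^3)$. Every $\beta_t$ is faithful and discrete, and $\Omega(\beta_t(L))=\Omega(\rho_{td}(W))\ne\emptyset$.

For $t<1$ the group $\beta_t(L)$ is torsion-free and has no parabolics, which gives (ii). The homeomorphism $f_{td}\circ f_0^{-1}$ gives (iii). Thus $\beta_t\in\Def(L)$.

Let $a=s_0s_1$ and $\Delta=\langle s_0,s_1\rangle$. Since $a\in N$ and $N$ is normal in $R$,
\begin{equation}\label{conj}
gag^{-1}\in N\cap W\subset F_L\qquad\text{for all }g\in W.
\end{equation}
In particular $a\in L$. As $\beta_1(a)$ is parabolic, $\beta_1$ is a limit of admissible representations which is not admissible. So $\beta_1\in\partial\Def(L)$.

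Choose $\tau\in L$ projecting to a generator of $L/F_L$. Since $L$ preserves orientation, $L\cap\Delta=\langle a\rangle\subset F_L$. Therefore
\begin{equation}\label{cosets}
\tau^{-j}F_L\,\tau^k\cap\Delta=\emptyset\qquad\text{for }j\ne k.
\end{equation}

\smallskip
(1) By Lemma~\ref{domain} and \eqref{conj}, the stabilizer in $\mathcal F$ of the point $p_k=\beta_1(\tau^k)p$ is generated by the parabolic element $\beta_1(\tau^ka\tau^{-k})$. It is a maximal parabolic subgroup, and $p_k$ is its only fixed point. By \eqref{cosets} the points $p_k$, $k\in\ZZ$, lie in distinct $\mathcal F$--orbits. So these subgroups are pairwise non-conjugate in $\mathcal F$.

\smallskip
(2) The set $A=\Delta\ell$ is the axis of $a$. Suppose that $gA$ meets $A$ for some $g\in W$. Then $g'\ell$ meets $\ell$ for some $g'\in\Delta g\Delta$. Since $\ell$ meets no $w_i$ with $i\geq2$, (b) gives $g'\in\Delta$, and so $g\in\Delta$. Thus $A$ has stabilizer $\Delta$, and $W\ell=WA$ is a locally finite union of disjoint lines. In particular $\HH^3\setminus W\ell$ is connected.

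As $F_L$ is normal in $L$, we have $\Omega(\mathcal F)=\Omega(\rho_d(W))$. By Lemma~\ref{domain}, the image $\Omega^+$ of the first summand $\HH^3\setminus W\ell$ under $f_d$ is an invariant component of $\Omega(\mathcal F)$, and
\[
\Omega^+/\mathcal F\cong\widehat M\setminus K,\qquad\text{where }\ \widehat M=\HH^3/F_L,\quad K=W\ell/F_L .
\]
By \eqref{conj}, every line $gA$ projects to a closed geodesic. So $K$ is a locally finite union of disjoint simple closed curves in the orientable manifold $\widehat M$. By \eqref{cosets} the lines $\tau^kA$ project to distinct components, so $K$ has infinitely many components.

By excision, $H_2(\widehat M,\widehat M\setminus K)$ is free abelian, with one meridian disc for each component of $K$. It therefore has infinite rank. In the exact sequence
\[
H_2(\widehat M)\longrightarrow H_2(\widehat M,\widehat M\setminus K)\longrightarrow H_1(\widehat M\setminus K)
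\]
the first group is cyclic, because $\widehat M$ is homotopy equivalent to a closed surface. Hence $H_1(\Omega^+/\mathcal F)$ has infinite rank, and $\pi_1(\Omega^+/\mathcal F)$ is not finitely generated. \qed

\begin{remark}
Lemma~\ref{domain} describes the whole conformal boundary of the limit group $\beta_1(L)$. It has two components. One is homeomorphic to $\HH^3/L$, and the other to the complement in $\HH^3/L$ of the geodesic link $W\ell/L$. This parallels a cusp on the boundary of a Bers slice, where one surface survives and the other loses a multicurve.
\end{remark}

\end{document}
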